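\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\NN}{{{}^\N\N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\sone}{\mathsf{S}_1}
\newcommand{\sfin}{\mathsf{S}_{\mathrm{fin}}}
\newcommand{\ufin}{\mathsf{U}_{\mathrm{fin}}}
\newcommand{\sm}{\setminus}
\newcommand{\sbst}{\subseteq}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Pointwise minima and the Menger--Hurewicz Conjectures]
{Pointwise minima and the Menger--Hurewicz Conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Bartoszy\'nski and Tsaban: In ZFC, there
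is a non $\sigma$-compact set of reals of size $\fb$ which satisfies
$\sone(\Gamma,\cO)$ and is Hurewicz in all finite powers, but is no longer
Hurewicz after a countable set is removed. The finite powers are handled in one
paragraph, by taking the pointwise minimum of a tuple. No product theorem and no
characterization of the Hurewicz property is needed. The argument also gives
their counter-example of size $\fd$ to Menger's Conjecture.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Selection principles}
All spaces here are separable and metrizable. A space $X$ is \emph{Hurewicz} if,
given open covers $\cU_n$ of $X$, $n\in\N$, one can choose finite
$\cF_n\sbst\cU_n$ so that each point of $X$ lies in $\bigcup\cF_n$ for almost
all (that is, all but finitely many) $n$. With ``infinitely many'' in place of
``almost all'', we obtain the \emph{Menger} spaces. These two properties are
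also known as $\ufin(\Gamma,\Gamma)$ and $\ufin(\Gamma,\cO)$, respectively
\cite{JMSS}. Compact spaces clearly have both.

A countably infinite open cover is a \emph{$\gamma$-cover} if each point lies in
almost all of its members. $X$ satisfies $\sone(\Gamma,\cO)$ if, given a
sequence of $\gamma$-covers of $X$, one can cover $X$ by choosing one member
from each. When $X$ is a subspace of a larger space, we take the members of its
covers to be open in the larger space.

\subsection{The ambient space}
Write $f\le^* g$ if $f(n)\le g(n)$ for almost all $n$. The terms \emph{bounded}
and \emph{dominating} (cofinal), for subsets of the Baire space $\NN$, refer to
$\le^*$. The least sizes of an unbounded set and of a dominating set are $\fb$
and $\fd$, and $\aleph_1\le\fb\le\fd\le\fc$.

Let $\overline{\N}=\N\cup\{\infty\}$ be the one point compactification of $\N$.
Let $K$ be the set of all nondecreasing $x\colon\N\to\overline{\N}$ which
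increase strictly as long as their values are finite. With the product topology,
$K$ is a compact metrizable space, a copy of the Cantor set. (In \cite{BT} it is
denoted $\overline{\N}^{\uparrow\N}$.) The elements of $K$ which attain the
value $\infty$ form a countable set $Q$, and $K\sm Q$ is the subspace of $\NN$
consisting of the increasing functions. For each $k\ge1$, the pointwise minimum
\[
\min\colon K^k\to K,\qquad
\min(x_1,\dots,x_k)(n)=\min\{x_1(n),\dots,x_k(n)\},
\]
is continuous. It maps $K^k\sm Q^k$ into $\NN$, since the minimum is everywhere
finite as soon as one $x_i$ is.

\subsection{Earlier proofs}
Menger and Hurewicz conjectured that their respective properties characterize
$\sigma$-compactness. The first refutations in ZFC \cite{FM, JMSS} split into
cases. Bartoszy\'nski and Shelah \cite{BS} then gave a uniform Hurewicz example,
and Bartoszy\'nski and Tsaban \cite[Theorem 10]{BT} proved Theorem \ref{H} below
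for an example of this type. The difficult assertion is the one about finite
powers.

In \cite{BT}, this assertion rests on a multidimensional continuity lemma
\cite[Lemma 13]{BT} and on Hurewicz's characterization of his property by
continuous images. Tsaban \cite{Book} treats the first power with slaloms and a
lemma of Galvin and Miller, and notes that a multidimensional version of that
proof gives all powers. The assertion also follows from the product theorems of
\cite[Theorem 6.5]{MTZ} and \cite[Theorem 5.4]{ST}, which depend on the
Productive Two Worlds Lemma.

The simplest earlier proof known to us has two stages. Pol and Zakrzewski
\cite[Remark 4.2]{PZ} observed that each $G_\delta$ set containing $Q$ includes
a $\sigma$-compact set which covers all but fewer than $\fb$ points of the
example (see the accounts in \cite{HSZ, MPZ}). Together with the separation
characterization of the Hurewicz property \cite[Theorem 5.7]{JMSS}, this settles
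the first power. Haberl, Szewczak, and Zdomskyy \cite[Section 2]{HSZ} reach the
higher powers by combining that observation with a product theorem of Zdomskyy
\cite[Lemma 2.5]{Z}.

We show that the second stage is unnecessary. The $\sigma$-compact sets can be
taken closed under $\min$, and then a single application of this map makes the
one-dimensional observation work in every dimension. The separation
characterization is not needed either. The only property of Hurewicz spaces that
enters the induction is their closure under unions of fewer than $\fb$ sets.

The other ingredients are not new. Lemma \ref{cones} is a form of the
Pol--Zakrzewski observation, and Lemmas \ref{union} and \ref{conc} are folklore.
The example and the induction over slices come from \cite{BS, BT}, and the
minimum of the coordinates appears in \cite[Lemma 13]{BT} as a numerical
condition. Our contribution is to apply $\min$, as a map, to the set of uncovered
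points. Everything needed for Theorem \ref{H} is proved below, except for the
Cantor--Bendixson Theorem.

\section{The Hurewicz conjecture}

\begin{thm}[Bartoszy\'nski--Tsaban]\label{H}
There is a set $H\sbst K$ which is not $\sigma$-compact and has the following
properties:
\begin{enumerate}
\item $|H|=\fb$;
\item all finite powers of $H$ are Hurewicz;
\item $H$ satisfies $\sone(\Gamma,\cO)$; and
\item $H\sm Q$ is not Hurewicz, and if $\fb=\fd$ then it is not Menger.
\end{enumerate}
\end{thm}

\begin{proof}
Fix an unbounded set $\{f_\alpha:\alpha<\fb\}\sbst\NN$, dominating if $\fb=\fd$.
By recursion on $\alpha<\fb$, choose an increasing $g_\alpha\in\NN$ which bounds
$\{f_\alpha\}\cup\{g_\beta:\beta<\alpha\}$. Put
\[
H=Q\cup\{g_\alpha:\alpha<\fb\},\qquad
C_\alpha=\{x\in K: g_\alpha\le^* x\}.
\]
We call the sets $C_\alpha$ \emph{cones}. As $H\sm Q$ is unbounded, (1) holds.

\begin{lem}\label{cones}
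Each cone $C_\alpha$ is $\sigma$-compact and closed under $\min$, and
$H\sm C_\alpha\sbst\{g_\beta:\beta<\alpha\}$. Each bounded subset of $\NN$, and
in particular each $\sigma$-compact one, is disjoint from some cone.
\end{lem}

\begin{proof}
$C_\alpha$ is the union, over $m\in\N$, of the closed sets
$\{x\in K:(\forall n\ge m)\ g_\alpha(n)\le x(n)\}$. It is clearly closed under
$\min$, and it contains $Q$ and all $g_\beta$ with $\beta\ge\alpha$.

A set bounded by $f$ is disjoint from $C_\alpha$ whenever
$g_\alpha\not\le^* f$, and there is such an $\alpha$. A compact subset of $\NN$
has finite projections, so it is bounded. As $\fb>\aleph_0$, so is a
$\sigma$-compact one.
\end{proof}

\begin{lem}\label{union}
A space which is a union of fewer than $\fb$ Hurewicz subspaces is Hurewicz.
\end{lem}

\begin{proof}
We may assume that the given covers are countable, $\cU_n=\{U^n_m:m\in\N\}$. For
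each of the subspaces there is $h\in\NN$ such that each of its points lies in
$\bigcup_{m\le h(n)}U^n_m$ for almost all $n$. A common bound of these functions
works for the whole space.
\end{proof}

We prove (2) by induction on the exponent $k$, starting with the one point space
$H^0$. Let $k\ge1$, and let $\cU_n$, $n\in\N$, be covers of $H^k$ by open subsets
of $K^k$. The set
\[
S=\bigcup_{n\in\N}\Bigl(K^k\sm\bigcup\cU_n\Bigr)
\]
is $\sigma$-compact and disjoint from $Q^k$. Its image $\min[S]$ is therefore a
$\sigma$-compact subset of $\NN$, and is disjoint from some cone $C_\alpha$.
Since $\min$ maps $(C_\alpha)^k$ into $C_\alpha$, no point of $(C_\alpha)^k$ is
in $S$. Thus every $\cU_n$ covers the larger space
\[
H^k\cup(C_\alpha)^k=(C_\alpha)^k\cup
\bigcup_{i=1}^{k}\ \bigcup_{\beta<\alpha}
\{(x_1,\dots,x_k)\in H^k: x_i=g_\beta\}.
\]
This is a union of countably many compact sets and fewer than $\fb$ copies of
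$H^{k-1}$, so it is Hurewicz by Lemma \ref{union}. The finite sets
$\cF_n\sbst\cU_n$ chosen for it also work for $H^k$. This proves (2).

\medskip

The remaining assertions have standard proofs (cf.\ \cite{Book}), which we
include. For (4), cover $H\sm Q$, for each $n$, by the sets $\{x:x(n)=m\}$,
$m\in\N$. If $H\sm Q$ is Hurewicz (respectively, Menger), we obtain $f\in\NN$
such that each $x\in H\sm Q$ satisfies $x(n)\le f(n)$ for almost all
(respectively, infinitely many) $n$. This is impossible for an unbounded
(respectively, dominating) set.

By Lemma \ref{cones}, a compact subset of $K\sm Q$ contains fewer than $\fb$
points of $H$. Hence the next lemma applies to $H$.

\begin{lem}\label{conc}
Let $X$ be an uncountable set with $Q\sbst X\sbst K$, such that each compact
subset of $K\sm Q$ contains fewer than $\fd$ points of $X$. Then $X$ satisfies
$\sone(\Gamma,\cO)$ and is not $\sigma$-compact.
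\end{lem}

\begin{proof}
Split the given $\gamma$-covers into two sequences, $\cU_n$ and
$\cV_n=\{V^n_m:m\in\N\}$, each $\cV_n$ enumerated without repetitions. As $Q$ is
countable, we can cover it by sets $U_n\in\cU_n$, $n\in\N$. Then
$Y=X\sm\bigcup_nU_n$ has fewer than $\fd$ points. For $y\in Y$ choose
$h_y\in\NN$ such that $y\in V^n_m$ whenever $m\ge h_y(n)$. These functions are
not dominating, so there is $f\in\NN$ with $f\not\le^* h_y$ for all $y\in Y$.
The sets $V^n_{f(n)}$, $n\in\N$, cover $Y$.

If $X$ were $\sigma$-compact, it would contain an uncountable compact set and
thus, by the Cantor--Bendixson Theorem, a Cantor set. A Cantor set splits into
uncountably many disjoint Cantor sets, and one of them avoids $Q$. That set is
compact and contains $\fc\ge\fd$ points of $X$, a contradiction.
\end{proof}

This gives (3) and shows that $H$ is not $\sigma$-compact, so Theorem \ref{H} is
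proved.
\end{proof}

\section{The Menger conjecture}

The second example of Bartoszy\'nski and Tsaban \cite[Theorem 16]{BT} can be
obtained in the same way. Let $\fu$ be the least size of a base of a
nonprincipal ultrafilter on $\N$.

\begin{thm}\label{M}
There is a set $M\sbst K$ which is not $\sigma$-compact and has the following
properties:
\begin{enumerate}
\item $|M|=\fd$;
\item $M$ satisfies $\sone(\Gamma,\cO)$, and $M\sm Q$ is not Menger; and
\item if $\fb=\fd$ or $\fu<\fd$, then all finite powers of $M$ are Menger.
\end{enumerate}
\end{thm}

In place of (3), the statement in \cite{BT} has $\ufin(\Gamma,\Omega)$ under NCF,
and $\sfin(\Omega,\Omega)$ when $\fb=\fd$ or
$\mathsf{add}(\mathfrak{D}_{\mathrm{fin}})=\fd$, in the notation of that paper.
Both follow from (3). Indeed, $\mathsf{add}(\mathfrak{D}_{\mathrm{fin}})>2$
implies NCF \cite{BST}, and NCF implies $\fu<\fd$ \cite{Blass}. Moreover, being
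Menger in all finite powers is equivalent to $\sfin(\Omega,\Omega)$, which
implies $\ufin(\Gamma,\Omega)$ \cite{JMSS}. Scales with respect to an
ultrafilter, which we use below, were studied for this purpose in \cite{TZ}.

\begin{proof}
If $\fb=\fd$, take $M=H$. Otherwise, fix a dominating set
$\{f_\alpha:\alpha<\fd\}$. We will choose increasing functions
$g_\alpha\ge f_\alpha$ and put $M=Q\cup\{g_\alpha:\alpha<\fd\}$. Then $M\sm Q$ is
dominating, so $|M|=\fd$ and $M\sm Q$ is not Menger. It remains to ensure (3) and
the hypothesis of Lemma \ref{conc}.

If $\fd\le\fu$, then (3) is vacuous. Choose $g_\alpha$ so that
$g_\alpha\not\le^* f_\beta$ for all $\beta<\alpha$. A compact subset of $K\sm Q$
is bounded by some $f_\beta$, so it contains no $g_\alpha$ with $\alpha>\beta$.
Thus Lemma \ref{conc} applies.

If $\fu<\fd$, let $p$ be a nonprincipal ultrafilter with a base $\cA$ of size
less than $\fd$. Write $f\le_p g$ if $\{n:f(n)\le g(n)\}\in p$. Every set
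$E\sbst\NN$ of size less than $\fd$ is $\le_p$-bounded. To see this, for $e\in E$
and $A\in\cA$ let $e_A(n)=e(\min\{a\in A:a\ge n\})$, and take an increasing $f$
with $f\not\le^* e_A$ for all $e$ and $A$. If $e\not\le_p f$, then $f<e$ on some
$A\in\cA$, and so $f<e_A$ everywhere, a contradiction.

We can therefore choose $g_\alpha$ so that $g_\beta\le_p g_\alpha$ for all
$\beta<\alpha$. The cone $C_\alpha=\{x\in K:g_\alpha\le_p x\}$ is closed under
$\min$, and $M\sm C_\alpha\sbst\{g_\beta:\beta<\alpha\}$. It is the union of the
compact sets $\{x\in K:(\forall n\in A)\ g_\alpha(n)\le x(n)\}$, $A\in\cA$. A
$\sigma$-compact subset of $\NN$ is bounded by some $f$, and is disjoint from
$C_\alpha$ when $f+1\le^* f_\alpha$. In particular, Lemma \ref{conc} applies.

Call a space \emph{$p$-Menger} if it satisfies the definition of a Hurewicz space
with ``almost all $n$'' replaced by ``all $n$ in some member of $p$''. Compact
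spaces are $p$-Menger, and $p$-Menger spaces are Menger. Using a $\le_p$-bound in
the proof of Lemma \ref{union}, we see that unions of fewer than $\fd$ $p$-Menger
spaces are $p$-Menger. Now repeat the induction in the proof of Theorem
\ref{H}(2). Given open covers of $M^k$, there is $\alpha$ such that they all
cover $M^k\cup(C_\alpha)^k$. This space is a union of fewer than $\fd$ sets, each
of which is compact or a copy of $M^{k-1}$. Hence every $M^k$ is $p$-Menger.
\end{proof}

\begin{rem}
Enlarging $H$ by a cone also gives a short proof of the theorem of Miller,
Tsaban, and Zdomskyy \cite[Theorem 6.5]{MTZ} that $H\times Y$ is Hurewicz for
each Hurewicz set of reals $Y$. Here $\min$ is replaced by a projection, as in
the projection method of \cite{TZadd, MTZ}. Given covers of $H\times Y$ by open
subsets of $K\times Y$, the points missed by at least one of them form an
$F_\sigma$ set $S\sbst K\times Y$. The Hurewicz property is preserved by products
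with compact spaces, closed subspaces, countable unions, and continuous images
\cite{JMSS}. So the projection of $S$ on $K$ is Hurewicz. It avoids $Q$, so it is
a bounded subset of $\NN$ and is disjoint from some cone $C_\alpha$. The given
covers thus cover $(H\cup C_\alpha)\times Y$, which is Hurewicz by Lemma
\ref{union}.
\end{rem}

\end{document}
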